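# Sharp error bounds for physics-informed neural networks based on Miura transformations and classification of their localized wave outputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Chen inverted the Miura transformation with physics-informed neural networks (PINNs). From one KdV soliton they obtained four kinds of numerical solutions of the defocusing mKdV equation, including a "kink-bell" wave. We give a rigorous theory of this inversion on an $L\times T$ rectangle. For every smooth bounded KdV solution with a strictly positive Schrödinger operator, the condition number has exact order $\min(L,T)$. For a nonnegative operator without a gap it is unbounded in $L$. For the soliton of Lin and Chen it has exact order $e^{L+2T}/\sqrt{\min(L,T)}$. Nevertheless, every bounded output with small residual $\varepsilon$ is within $C(L+T)\varepsilon$ of an explicit exact mKdV solution. This identifies the kink-bell wave in closed form and shows that no fifth type can occur. Two extra terms in the loss select the kink and remove the exponential factor.

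## 1. Introduction

The Miura transformation $u=v_x-v^2$ [2] maps solutions of the defocusing mKdV equation to solutions of the KdV equation:
$$v_t-6v^2v_x+v_{xxx}=0,\qquad u_t+6uu_x+u_{xxx}=0 .$$
Lin and Chen [1] placed this relation in the loss of a PINN [3], so that $v$ can be learned from data for $u$ alone. Related schemes use Bäcklund transformations [4] or Lax pairs [5]. For $u=2\operatorname{sech}^2(x+2t)-1$, the networks in [1] returned a kink, a bright soliton, a dark soliton or a kink-bell wave, depending on the architecture and the domain. This variety was attributed to the non-injectivity of the transformation. The evidence that the outputs were solutions was their small residual.

Existing theory does not say what such a residual implies. The PINN error bounds of Bai, Koley, Mishra and Molinaro [6] and of Freire, Muñoz and Valenzuela [7] concern forward problems, where initial data for the unknown are available. Gesztesy, Schweiger and Simon [8] and Kappeler, Perry, Shubin and Topalov [9] describe exact Miura preimages. Buckmaster and Koch [10] invert the map near a kink by adjusting the spectral parameter. Approximate solutions of Riccati and other ordinary differential equations are treated in [11, 12]. We know of no previous residual-to-error estimate for the space-time inversion, nor of a classification of its low-loss outputs.

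We prove both, with sharp condition numbers. The results apply to both schemes of [1] and to any architecture, because they use only the residuals and an amplitude bound.

Several ingredients are known. The coordinate used in Section 3 is a potential for the Green's function conservation law of Killip and Vişan [13], and its monotonicity is a form of their local smoothing identity. Lemma 3 is an elementary case of hyperbolic shadowing. The exact solutions in Section 4 are Darboux transforms. In the kink-bell case they are, up to symmetries, the kink–soliton solution of [14] and [15, Corollary 2]. What is new about them here is that they account for all low-loss outputs.

Section 2 develops the method. Section 3 treats general KdV solutions, and Section 4 treats the soliton. Section 5 compares the results with the observations in [1], and Section 6 concludes.

## 2. Methodology

### 2.1. The Miura transformation and its residuals

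Let $u$ be a real KdV solution on $\mathbb R^2$ that is bounded together with all its derivatives. Fix $K>\|u\|_\infty^{1/2}$. Let $\Omega$ be a closed rectangle of width $L\ge1$ and duration $T\ge1$, and put $\tau=\min(L,T)$. The symbol $\|\cdot\|$ denotes the norm of $L^2(\Omega)$.

The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $u$ and $K$. In particular they do not depend on $\Omega$.

A *candidate* is a function $V\in C^3(\Omega)$ with $|V|\le K$. Its residuals are
$$m=u-V_x+V^2,\qquad g=V_t-6V^2V_x+V_{xxx},\qquad \varepsilon^2=\|m\|^2+\|g\|^2 .$$
Thus $\varepsilon^2/|\Omega|$ is the continuous form of the loss $MSE_M+MSE_G$ of [1]. If a learned $\widehat u$ replaces $u$ in the loss, $\varepsilon$ changes by at most $\|u-\widehat u\|$.

Let $\mathcal F(\Omega)$ be the set of *exact preimages*, that is, smooth functions on $\Omega$ with $m=g=0$. The *condition number* is
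$$\Lambda(\Omega)=\lim_{r\downarrow0}\ \sup\Big\{\frac{\operatorname{dist}_{L^2(\Omega)}(V,\mathcal F(\Omega))}{\varepsilon}:\ V\text{ a candidate with }0<\varepsilon\le r\Big\}.$$

Direct differentiation gives
$$V_t+(u_x+2uV)_x=g+(m_x+2mV)_x. \tag{2.1}$$
Hence the exact preimages are the solutions of two Riccati equations,
$$w_x=w^2+u,\qquad w_t=-u_{xx}-2u_xw-2u(w^2+u). \tag{2.2}$$
They are linearized by $w=-\psi_x/\psi$, where $\psi$ solves the Lax system
$$H\psi=\lambda\psi,\qquad \psi_t+(2u-4\lambda)\psi_x=u_x\psi,\qquad H=-\partial_x^2-u, \tag{2.3}$$
with $\lambda=0$. This system has a two-dimensional solution space, and Wronskians are constant in $(x,t)$. The functions $w=-\psi_x/\psi$ therefore form a projective line $\mathcal P$, and $\mathcal F(\Omega)$ consists of its members with no pole in $\Omega$. A member with no pole in $\mathbb R^2$ satisfies $|w|\le\|u\|_\infty^{1/2}$, since otherwise the first equation in (2.2) would blow up.

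By [9, Theorem 1.1], $H-\lambda\ge0$ if and only if $H\psi=\lambda\psi$ has a positive solution. The second equation in (2.3) is a transport equation with bounded coefficients. It preserves positivity, and also square integrability on a half-line. Thus
$$\mu=\inf\operatorname{spec}H$$
does not depend on $t$. Preimages on the whole plane exist exactly when $\mu\ge0$.

We use the chordal metric
$$\operatorname{ch}(r,r')=\frac{|r-r'|}{\sqrt{(1+r^2)(1+r'^2)}}$$
on $\mathbb R\cup\{\infty\}$. A Möbius map distorts it by at most the condition number of its matrix. For a point $P$, put $d_P(w,w')=\operatorname{ch}(w(P),w'(P))$. This is a metric on $\mathcal P$. Since (2.3) has bounded coefficients, $d_P\asymp d_{P'}$ whenever $|P-P'|\lesssim1$.

### 2.2. From residuals to exact solutions

By (2.2) we can choose $h>0$ with the following property: if $w\in\mathcal P$ satisfies $|w|\le K$ at a point, then $|w|\le K+1$ within distance $10h$ of it. Divide $\Omega$ into congruent cells with sides in $[h/2,h]$.

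For a cell $Q$, let $Q^*$ be the union of $Q$ and the cells touching it. Put $\varepsilon_Q^2=\iint_{Q^*}(m^2+g^2)$, so that $\sum\varepsilon_Q^2\le9\varepsilon^2$. Write $d_Q$ for the metric at the centre of $Q$.

**Lemma 1.** *There are $w_Q\in\mathcal P$ such that:*

1. *$|w_Q|\le K+1$ on $Q^*$ and $\|V-w_Q\|_{L^2(Q^*)}\lesssim\varepsilon_Q$;*
2. *$d_Q(w_Q,w_{Q'})\lesssim\varepsilon_Q+\varepsilon_{Q'}$ for adjacent cells;*
3. *if $w\in\mathcal P$ and $d_Q(w,w_Q)\le c$, then $|w|\le K+2$ on $Q$ and $\|V-w\|_{L^2(Q)}\lesssim\varepsilon_Q+d_Q(w,w_Q)$.*

*Proof.* Write $Q^*=I\times J$. Choose $t_*\in J$ with $\|m(\cdot,t_*)\|_{L^2(I)}\lesssim\varepsilon_Q$, and let $w_Q$ agree with $V$ at one point of $I\times\{t_*\}$. By (2.1) and (2.2), $z=V-w_Q$ satisfies
$$z_x=(V+w_Q)z-m,\qquad z_t+(2uz)_x=g+(m_x+2mV)_x .$$
Fix $0\le\varphi\in C_c^\infty(I)$ with integral one, and set $p(t)=\int\varphi z\,dx$. The integrating factor of the first equation lies between two positive constants. Hence
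$$|p(t_*)|\lesssim\varepsilon_Q,\qquad \sup_I|z(\cdot,t)|\lesssim|p(t)|+\|m(\cdot,t)\|_{L^2(I)} .$$
Test the second equation against $\varphi$ and integrate by parts. This gives
$$|p'|\lesssim|p|+\|m(\cdot,t)\|_{L^2(I)}+\|g(\cdot,t)\|_{L^2(I)} ,$$
and Gronwall's inequality proves (1).

For adjacent cells, (1) shows that $|w_Q-w_{Q'}|\lesssim\varepsilon_Q+\varepsilon_{Q'}$ at some point of $Q$. Statements (2) and (3) now follow because the metrics $d_P$, $P\in Q$, are comparable. ∎

Next, let $y$ be a function with
$$y_x\asymp1,\qquad |y_t|\lesssim1,\qquad y(x,t')-y(x,t)\ge c(t'-t)-C\quad(t'\ge t). \tag{2.4}$$
Let $y_Q$ be its value at the centre of $Q$. Decrease $h$ so that $y$ varies by at most $1$ on each $Q^*$. Define the bands
$$B_k=\{Q:|y_Q-k|\le3\},\qquad B_k^+=\{Q:|y_Q-k|\le C_1\},\qquad E_k^2=\sum_{Q\in B_k^+}\varepsilon_Q^2 .$$
Then $\sum_kE_k^2\lesssim\varepsilon^2$.

**Lemma 2.** *If $C_1$ is large enough, $B_k^+$ has $O(\tau)$ cells, and any two cells of $B_k$ are joined by a chain of distinct adjacent cells of $B_k^+$. Along this chain, $\sum\varepsilon_Q\lesssim\tau^{1/2}E_k$.*

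*Proof.* By (2.4), each row and each column contains $O(1)$ cells of $B_k^+$. This gives the count.

Let the two cells have centres $(x,t)$ and $(x',t')$ with $t\le t'$, and put $y'=y(x',t')$. If $x\le x'$, then (2.4) shows that the cells are a bounded distance apart, and any shortest chain will do.

If $x>x'$, start at $(x,t)$. Step left when the current value of $y$ exceeds $y'$ and the target column has not been reached. Otherwise step up. In the target row every step is to the left, so the walk ends at the target.

An upward step is taken only when $y\le y'$, or in the target column, where $y\le y'+C$. A left step ends with $y\ge y'-1$, and a run of upward steps loses at most $C$. Thus $|y-y'|\lesssim1$ throughout. The last assertion follows from the Cauchy–Schwarz inequality. ∎

For $a,a'\in\mathbb R\cup\{\infty\}$, put $\delta_k(a,a')=\operatorname{ch}(ae^{2k},a'e^{2k})$.

**Lemma 3.** *Let $(a_k)$ be a finite sequence with $\eta_k=\delta_k(a_k,a_{k+1})\le c$. There is an $a$ with $\sum\delta_k(a,a_k)^2\lesssim\sum\eta_k^2$.*

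*Proof.* Put $r_k=a_ke^{2k}$. Let $n$ be the first index with $|r_n|\ge1$, or the last index if there is none. Take $a=a_n$.

For $k<n$ we have $|r_k|<1$, so $|r_k-e^{-2}r_{k+1}|\lesssim\eta_k$. For $k\ge n$, induction gives $|1/r_k|\le1$ and $|1/r_{k+1}-e^{-2}/r_k|\lesssim\eta_k$. Iterating away from $n$ in both directions yields
$$\delta_k(a,a_k)\lesssim\sum_je^{-2|k-j|}\eta_j .$$
Young's inequality completes the proof. ∎

Lower bounds come from linearization.

**Lemma 4.** *Let $\psi>0$ solve (2.3) on $\mathbb R^2$ with $\lambda=0$. For smooth nonconstant $f$ on $\Omega$,*
$$\Lambda(\Omega)\gtrsim\frac{\inf_{\alpha\in\mathbb R}\|\psi^{-2}(f-\alpha)\|}{\big\|\psi^{-2}\big(|f_t+2uf_x|+|f_x|+|f_{xx}|+|f_{xxx}|\big)\big\|}.$$

*Proof.* Let $w=-\psi_x/\psi$ and $V=w+\nu\psi^{-2}f$, with $\nu\to0$. We have $(\psi^{-2})_x=2w\psi^{-2}$ and $(\psi^{-2})_t+(2u\psi^{-2})_x=0$. By (2.1),
$$m=-\nu\psi^{-2}f_x+O(\nu^2),\qquad g=\nu\psi^{-2}(f_t+2uf_x)-(m_x+2mV)_x .$$
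Thus $\varepsilon$ is at most $C|\nu|$ times the denominator, up to $O(\nu^2)$.

The members of $\mathcal P$ near $w$ are $w-a\psi^{-2}+O(a^2)$. A member within $O(\nu)$ of $w$ in $L^2$ is that close at some point, so it has $a=O(\nu)$. Hence the distance from $V$ to $\mathcal F(\Omega)$ is $|\nu|$ times the numerator, up to $O(\nu^2)$. ∎

## 3. Applications to general bounded KdV solutions

**Theorem 1.**

**(a)** *Let $\mu>0$. For every candidate with $\tau^{1/2}\varepsilon\le c$ there is $w\in\mathcal F(\Omega)$ with*
$$\|V-w\|\le C\tau\varepsilon .$$
*This is sharp: $\Lambda(\Omega)\asymp\tau$.*

**(b)** *Let $\mu=0$. Then $\Lambda([-R,R]\times[0,1])$ is unbounded in $R$.*

No decay or periodicity of $u$ is assumed, and no initial or boundary data for $V$ are used.

### 3.1. Case 1: a spectral gap

Let $\psi_\pm>0$ be the solutions of (2.3) at $\lambda=0$ that are square integrable at $\pm\infty$, normalized to have Wronskian one. Their product is the diagonal Green's function:
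$$\psi_+\psi_-(x)=\sup_\phi\frac{\phi(x)^2}{\langle H\phi,\phi\rangle}\asymp1 .$$
The last comparison holds because $\langle H\phi,\phi\rangle\asymp\|\phi\|_{H^1}^2$. Put
$$v_\pm=-\frac{\partial_x\psi_\pm}{\psi_\pm},\qquad y=\tfrac12\ln\frac{\psi_-}{\psi_+},\qquad \rho=y_x=\frac{v_+-v_-}2\asymp1,\qquad b=\frac{v_++v_-}2 .$$
From (2.2) we get $\rho_x=2b\rho$ and $b_x=u+b^2+\rho^2$. With (2.3), this gives
$$y_t=-2u\rho=2\rho^3+6b^2\rho-\rho_{xx}.$$
Since $\rho_x$ is bounded, the average of $y_t$ over any interval of a fixed large length is at least some $c>0$. Such an average of $y$ differs from $y$ by $O(1)$. Thus (2.4) holds.

Parametrize $\mathcal P$ by $\psi=\psi_++a\psi_-$, so that
$$w_a=\frac{v_++ae^{2y}v_-}{1+ae^{2y}} .$$
This is a Möbius function of $ae^{2y}$ with bounded coefficients and determinant of modulus $2\rho\asymp1$. Therefore $d_Q\asymp\delta_k$ on $B_k^+$.

Let $a_Q$ be the parameter of $w_Q$. The integers $k$ within distance $1$ of some $y_Q$ are consecutive. For each of them choose such a cell $Q_k$. Lemmas 1 and 2 give
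$$\delta_k(a_Q,a_{Q_k})\lesssim\tau^{1/2}E_k\qquad(Q\in B_k),$$
and this includes $Q=Q_{k+1}$. Lemma 3 then provides an $a$ with $\sum_k\delta_k(a,a_{Q_k})^2\lesssim\tau\varepsilon^2$.

In particular $d_Q(a,a_Q)\lesssim\tau^{1/2}\varepsilon$ for all cells. By Lemma 1(3), $w_a\in\mathcal F(\Omega)$ and
$$\|V-w_a\|^2\lesssim\varepsilon^2+\tau\sum_k\big(\tau E_k^2+\delta_k(a,a_{Q_k})^2\big)\lesssim\tau^2\varepsilon^2 .$$

For sharpness, let $(x_c,t_c)$ be the centre of $\Omega$ and put $y_c=y(x_c,t_c)$. Apply Lemma 4 with $f=t$ and $\psi=e^{y_c}\psi_++e^{-y_c}\psi_-$. Then $\psi^{-2}\asymp\operatorname{sech}^2(y-y_c)$.

Each strip $|y-k|\le1$ has area $O(\tau)$ in $\Omega$, so the denominator is $O(\tau^{1/2})$. The level set $y=y_c$ meets $\Omega$ at every time with $|t-t_c|\le c\tau$, so the numerator is at least $c\tau^{3/2}$. This proves (a).

### 3.2. Case 2: no spectral gap

Suppose that $\mu\ge0$ and that $\Lambda([-R,R]\times[0,1])$ is bounded. We show that $\mu>0$. In this subsection the constants also depend on that bound.

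Take a positive solution $\psi$ of (2.3) at $\lambda=0$, and let $w=-\psi_x/\psi$. The gradient of $\ln\psi$ is bounded. Put $\beta(x)=\psi(x,0)^{-4}$.

Let $f$ solve $f_t+2uf_x=0$, starting from a fixed smooth unit step translated to $x_*$. For $0\le t\le1$, its derivatives are bounded and vanish outside $|x-x_*|\le C$. Lemma 4, with $R\to\infty$, gives
$$\min\Big(\int_{-\infty}^{x_*}\beta,\ \int_{x_*}^\infty\beta\Big)\lesssim\beta(x_*)\qquad\text{for all }x_* .$$

Let $x_m$ be the median of $\beta\,dx$. If one tail has infinite mass, place $x_m$ at that end of the line. For $x>x_m$, the function $F(x)=\int_x^\infty\beta$ satisfies $F\asymp\beta=-F'$, so it decays exponentially. The same holds on the left. Hence
$$\frac{\psi(x,0)}{\psi(x',0)}\lesssim e^{-c|x-x'|}\qquad\text{whenever $x$ lies between $x_m$ and $x'$.}$$

For $\phi\in C_c^\infty(\mathbb R)$, put $q=\phi'+w\phi=\psi(\phi/\psi)'$ at $t=0$. Integrate $(\phi/\psi)'$ from the end of the line on the same side of $x_m$ as $x$. This gives
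$$|\phi(x)|\lesssim\int e^{-c|x-x'|}|q(x')|\,dx' .$$
Therefore $\int\phi^2\lesssim\int q^2=\langle H\phi,\phi\rangle$, so $\mu>0$. This proves (b). ∎

## 4. Application to the KdV soliton and the kink-bell wave

In this section
$$u=2\operatorname{sech}^2\xi-1,\qquad \xi=x+2t,\qquad \Omega=[-\tfrac L2,\tfrac L2]\times[-\tfrac T2,\tfrac T2],\qquad \ell=\max_\Omega\xi=\tfrac L2+T .$$
Here $\mu=0$, with ground state $\operatorname{sech}\xi$.

### 4.1. Exact preimages and exact mKdV solutions

Put
$$\omega=\cosh^2\xi,\qquad Z=\tfrac14\sinh2\xi+\tfrac12(x-6t).$$
Then $Z_x=\omega$ and $Z_t+2uZ_x=0$. So $(1+aZ)\operatorname{sech}\xi$ solves (2.3) at $\lambda=0$, and $\mathcal P$ consists of the functions
$$w_a=\tanh\xi-\frac{a\omega}{1+aZ},\qquad a\in\mathbb R\cup\{\infty\}. \tag{4.1}$$
Since $Z$ takes every real value, the kink $w_0$ is the only preimage on the whole plane.

The other waves belong to a larger family. For real $A,B$ with $s=A+B$ and $|s|<1$, define
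$$\kappa=\frac{1-s}{1+s},\qquad \theta=\kappa\big(x+(6-4\kappa^2)t\big),\qquad \sigma=\xi-\theta=\frac{2s}{1+s}\big(x+(2-4\kappa-4\kappa^2)t\big),$$
and
$$N=\cosh\sigma+(A-B)\frac{\sinh\sigma}{s}+Ae^{2\xi-\sigma}+Be^{-2\xi+\sigma},\qquad v_{A,B}=\kappa\tanh\theta-\frac{N_x}{N}. \tag{4.2}$$
At $s=0$ we take the limit, which gives $N=1+8AZ$ and $v_{A,-A}=w_{8A}$.

These functions solve the mKdV equation wherever $N\ne0$. To see this, apply the Darboux transformation with seed $\cosh\theta$ to the constant KdV solution $-1$. It produces
$$U=2\kappa^2\operatorname{sech}^2\theta-1,\qquad \phi_\pm=e^{\mp\xi}(1\pm\kappa\tanh\theta),$$
where $\phi_\pm$ solve (2.3) for $U$ at $\lambda=0$. Expansion gives
$$B\phi_++A\phi_-=\frac{(1+\kappa)s}{2}\cdot\frac{N}{\cosh\theta}.$$
So $v_{A,B}$ is an exact preimage of $U$. For $A,B\ge0$ it is smooth on $\mathbb R^2$ and bounded by $1$.

**Theorem 2.** *Let $V$ be a candidate with $\ell^2\varepsilon\le c$.*

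**(a)** *There are $A,B$ with*
$$|A+B|\le C\tau^{-1/2}\varepsilon,\qquad A,B\ge-Ce^{-2\ell},$$
*such that $v_{A,B}$ is smooth on $\Omega$ and*
$$\|V-v_{A,B}\|\le C\ell\varepsilon .$$

**(b)** *The condition number satisfies $\Lambda(\Omega)\asymp\tau^{-1/2}e^{2\ell}$.*

**(c)** *Let $\gamma$ be the $L^2$ norm of $V-\tanh\xi$ on the two squares of side $1/4$ in the corners $\pm(L/2,T/2)$ of $\Omega$. If $\gamma\le c$, then*
$$\|V-\tanh\xi\|\le C(\tau\varepsilon+\gamma).$$

### 4.2. Proof of Theorem 2

We use the bands of Lemma 2 with $y=\xi$, and write $w_Q=w_{a_Q}$. In this proof, $\delta_k$ stands for $\delta_{|k|}$. By (4.1),
$$d_P(a,a')\asymp\frac{\omega|a-a'|}{n(a)n(a')},\qquad n(a)=|1+aZ|+|a|\omega . \tag{4.3}$$
If $|Z|\lesssim\omega$ or $|aZ|\le\frac12$, then $n(a)\asymp1+|a|\omega$. On $\Omega$ we have $|t|\le(\tau+|\xi|)/2$, so
$$|Z|\lesssim\omega+|t|\lesssim\omega+\tau .$$
It follows that $d_P\asymp\delta_k$ when $|\xi-k|\lesssim1$, in each of two situations:

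- $\omega\gtrsim\tau$;
- $P$ is within a bounded distance of the diagonal joining $\pm(L/2,T/2)$, on which $|t|\le|\xi|/2$.

**Step 1: two parameters.** For each integer $|k|\le\ell$, let $Q_k$ contain the point of the diagonal where $\xi=k$. Consecutive points are at distance at most $1$, so Lemma 1 gives $\sum\delta_k(a_{Q_k},a_{Q_{k+1}})^2\lesssim\varepsilon^2$. Apply Lemma 3 separately to $k\ge0$ and to $k\le0$. We obtain $a_\pm$ with
$$\sum_{\pm k\ge0}\delta_k(a_\pm,a_{Q_k})^2\lesssim\varepsilon^2 . \tag{4.4}$$

By Lemma 1, $w_{a_\pm}$ is bounded on its half of the diagonal. At the origin $Z=0$ and $w_a=-a$. Hence $a_\pm$ are bounded, and $|a_+-a_-|\lesssim\varepsilon$.

At the two corners $Z=\pm Z_c$, where
$$Z_c=\tfrac14\sinh2\ell+L-\tfrac32\ell\asymp e^{2\ell},$$
because $L\ge1$ and $\ell\ge\frac32$. The absence of poles forces $1\pm a_\pm Z_c>0$. Therefore
$$a_+\ge-Ce^{-2\ell},\qquad a_-\le Ce^{-2\ell},\qquad |a_\pm|\lesssim\varepsilon+e^{-2\ell}. \tag{4.5}$$

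Fix a large constant $\tau_0$. Since $\ell\ge3\tau/2$, the quantity $\tau|a_\pm|$ is as small as we wish when $\tau>\tau_0$ and $c$ is small. When $\tau\le\tau_0$, we have $|Z|\lesssim\omega$ everywhere. In both cases,
$$n(a_\pm)\asymp1+|a_\pm|\omega\quad\text{on }\Omega . \tag{4.6}$$

**Step 2: propagation along the bands.** We claim that for $Q\in B_k$ and $\pm k\ge0$,
$$d_Q(a_\pm,a_Q)\lesssim\delta_k(a_\pm,a_{Q_k})+\tau^{1/2}E_k . \tag{4.7}$$
If $\tau\le\tau_0$ or $e^{2|k|}>\tau$, all the metrics on $B_k^+$ are comparable to $\delta_k$. The claim then follows from Lemmas 1 and 2.

In the remaining case, $\omega+|Z|\lesssim\tau$ on $B_k^+$. Suppose that $\tau|a|$ and $\tau d_P(a,a')$ are small. Then $a'$ is finite, since $d_P(a,\infty)\gtrsim1/\tau$. Formula (4.3) gives
$$\omega|a-a'|\lesssim d_P(a,a')\,\big(1+\tau|a-a'|\big).$$
Absorb the last term into the left side. It follows that $n(a')\asymp1$ and $|a-a'|\asymp d_P(a,a')/\omega$.

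Apply this first to the pair $(a_\pm,a_{Q_k})$, and then successively along the chain from $Q_k$ to $Q$. The accumulated change of the parameter is at most
$$Ce^{-2|k|}\big(\delta_k(a_\pm,a_{Q_k})+\tau^{1/2}E_k\big)\lesssim\tau^{1/2}\varepsilon .$$
Since $\tau^{3/2}\varepsilon$ is small, the smallness hypothesis persists along the chain. This proves (4.7). For cells in these inner bands it also gives
$$|a_Q-a_\pm|\lesssim e^{-2|k|}\tau^{1/2}\varepsilon,\qquad |a_Q-a_{Q'}|\lesssim e^{-2|k|}(\varepsilon_Q+\varepsilon_{Q'})\quad(Q'\text{ adjacent to }Q). \tag{4.8}$$

Define $W=w_{a_\pm}$ on $\{\pm\xi>0\}$. Sum (4.7) over the bands as in Section 3.1, using (4.4) and Lemma 1(3). We obtain
$$|W|\le K+2,\qquad \|V-W\|\lesssim\tau\varepsilon . \tag{4.9}$$

**Step 3: the jump.** We claim that
$$|a_+-a_-|\lesssim\tau^{-1/2}\varepsilon . \tag{4.10}$$
For $\tau\le\tau_0$ this is contained in Step 1.

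For $\tau>\tau_0$, let $k_*$ be the largest integer with $e^{2k_*}\le\tau$. Every row of cells with $|t|\le\tau/8$ runs from $B_{-k_*}$ to $B_{k_*}$ inside $\Omega$. There are at least $c\tau$ such rows, so one of them has $\sum\varepsilon_Q^2\lesssim\varepsilon^2/\tau$.

By (4.8) and the Cauchy–Schwarz inequality, $a_Q$ changes by $O(\tau^{-1/2}\varepsilon)$ along this part of the row. At its two ends, $a_Q$ differs from $a_\pm$ by $O(e^{-2k_*}\tau^{1/2}\varepsilon)=O(\tau^{-1/2}\varepsilon)$. This proves (4.10).

**Step 4: comparison with an exact solution.** Take $A=a_+/8$ and $B=-a_-/8$. The bounds on $A$ and $B$ in (a) are (4.5) and (4.10). Moreover $|s|\ell^2$ is small and $|A|\ell\lesssim1$.

By the symmetry $(x,t,v,A,B)\mapsto(-x,-t,-v,B,A)$, it suffices to consider $\xi\ge0$. Put $X=Ae^{2\xi}$ and $N^+=1+8AZ$. Then
$$N^+=1+X+O(|A|\ell),\qquad N^+_x=2X+O(|A|),\qquad N^+\asymp1+|X| . \tag{4.11}$$
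The last relation follows from (4.6), because the boundedness of $W$ gives $|a_+|\omega\lesssim N^+$.

From (4.2), $N-N^+=D_0+D_1X+D_2e^{-2\xi}$, where
$$D_0=\cosh\sigma-1+(2A-s)\frac{\sinh\sigma}{s}-4A(x-6t),\qquad D_1=e^{-\sigma}-1,\qquad D_2=se^\sigma-A(e^\sigma-1).$$
We have $|\sigma|\lesssim|s|\ell$, $\sigma_x=2s/(1+s)$ and $s^{-1}\sinh\sigma=2(x-6t)+O(|s|\ell)$. Hence
$$|D_j|\lesssim|s|\ell,\qquad |\partial_xD_j|\lesssim|s|\qquad(j=0,1,2).$$
In particular $N\asymp1+|X|$, so $v_{A,B}$ is smooth.

In $N_xN^+-NN_x^+$, the terms $2D_1X^2$ cancel. Also $|\kappa\tanh\theta-\tanh\xi|\lesssim|s|+|s|\ell e^{-2\xi}$. Together these give
$$|v_{A,B}-W|\lesssim|s|+|s|\ell\Big(\frac{|X|}{(1+|X|)^2}+e^{-2\xi}\Big). \tag{4.12}$$
The bracket has bounded norm in $L^2(0,\infty;d\xi)$, and each unit strip in $\xi$ has area $O(\tau)$. Therefore
$$\|v_{A,B}-W\|\lesssim|s|\big(\sqrt{LT}+\ell\tau^{1/2}\big)\lesssim\ell\varepsilon .$$
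With (4.9), this proves (a).

**Step 5: proof of (b).** Fix $\Omega$ and let $\varepsilon\to0$. By (4.3) and (4.6), $d_P(a_+,a_-)\lesssim\omega|a_+-a_-|$. So $w_{a_+}$ has no pole in $\Omega$ once $\varepsilon$ is small, and $|w_{a_+}-W|\lesssim\omega|a_+-a_-|$. Since $\|\omega\|\asymp e^{2\ell}$, (4.9) and (4.10) give the upper bound.

For the lower bound, apply Lemma 4 with $\psi=\operatorname{sech}\xi$ and a fixed smooth $f(\xi)$ equal to $\pm1$ for $\pm\xi\ge\frac12$. The denominator is $O(\tau^{1/2})$. The two corner squares make the numerator at least $ce^{2\ell}$.

**Step 6: proof of (c).** By (4.9), each corner square contains a point where $|W-\tanh\xi|\lesssim\tau\varepsilon+\gamma$. At such a point $|Z|\lesssim\omega\asymp e^{2\ell}$, so (4.1) gives
$$|a_\pm|\lesssim(\tau\varepsilon+\gamma)e^{-2\ell}.$$
Then $|a_\pm Z|\le\frac12$ on $\Omega$, and $\|W-\tanh\xi\|\lesssim\tau\varepsilon+\gamma$. Combining this with (4.9) completes the proof. ∎

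### 4.3. The four types

Put $A_+=\max(A,0)$ and $B_+=\max(B,0)$. By (4.11) and (4.12), the solution in Theorem 2(a) satisfies
$$v_{A,B}=\tanh\xi-\frac{2A_+e^{2\xi}}{1+A_+e^{2\xi}}+\frac{2B_+e^{-2\xi}}{1+B_+e^{-2\xi}}+O\big(\ell(|A|+|B|)+e^{-2(\ell-|\xi|)}\big). \tag{4.13}$$
The last error term is confined to the two corners. Apart from it, the profile is a kink with at most one descending front on each side. The fronts lie at $\xi=\frac12\ln(1/A)$ and $\xi=-\frac12\ln(1/B)$. This leaves four possibilities.

| Fronts inside $\Omega$ | Levels from left to right | Type in [1] |
|---|---|---|
| none | $-1,+1$ | kink |
| right | $-1,+1,-1$ | bright soliton |
| left | $+1,-1,+1$ | dark soliton |
| both | $+1,-1,+1,-1$ | kink-bell |

By Theorem 2(a), each front is at distance at least $\min\{\ell,\frac12\ln(\tau^{1/2}/\varepsilon)\}-C$ from the kink.

All four types occur with small loss. Let $A,B\ge0$ with $s\ell^2\le c$. Then $v_{A,B}$ is a candidate, and (4.13) follows directly from (4.2). Its residuals are $g=0$ and
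$$|m|=|u-U|\lesssim s(\tau+|\xi|)e^{-2|\xi|},$$
so $\varepsilon\lesssim s\tau^{3/2}$. Thus the residual is exponentially small in the distance from the kink to the nearest front.

## 5. Analysis and comparison with the numerical observations

**Origin of the extra waves.** The main example of [1] has $L=T=10$, so $\ell=15$. Every exact preimage then has $|a|<1/Z_c$, where $Z_c>1.33\times10^{12}$. On $|\xi|\le10$, which is $7/8$ of the rectangle, (4.1) gives
$$|w_a-\tanh\xi|\le\frac{\cosh^210}{Z_c-6.1\times10^7}<10^{-4}.$$
Consider a function bounded by $1.1$ that agrees with an exact preimage on this region. The mean of $\tanh^2\xi$ over $\Omega$ is at least $0.9$, so the function deviates from the kink by less than $0.8$ in relative $L^2$ norm. The deviations reported in [1] for the bright, dark and kink-bell outputs all exceed $1.05$.

Non-injectivity therefore does not explain these waves. Their shapes are those of exact preimages of the nearby solitons $U$, which a small residual cannot distinguish from $u$. The factor $\tau^{-1/2}e^{2\ell}$ in Theorem 2(b) is about $3\times10^{12}$ in this example.

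**The kink-bell wave.** For $A,B>0$, formula (4.2) describes a front of velocity $-2$ interacting with a flat-topped soliton of velocity $-(6-4\kappa^2)$. Their relative speed is $4(1-\kappa^2)=16s+O(s^2)$. The interaction is therefore very slow, which is consistent with the nearly fixed waveform seen in [1].

**An improved loss.** By Theorem 2(c), adding $\gamma^2$ to $\varepsilon^2$ reduces the error amplification from exponential to $O(\tau)$. On the two corner squares, $\tanh\xi=\pm1+O(e^{-2\ell})$, so the added terms essentially prescribe two signs. Both terms are needed: a bright soliton passes the test at the lower corner, and a dark soliton passes it at the upper corner.

## 6. Conclusion

When $H\ge0$, the inversion of the real Miura transformation by residual minimization is stable uniformly in the spatial length exactly when $H$ has a spectral gap. The condition number then has order $\min(L,T)$. The soliton used in [1] lies at the threshold, and its condition number is exponential. Even there, every bounded low-loss output is close to an exact mKdV solution in the family (4.2), and the four observed types are the only ones.

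The theorems concern continuous residuals. Applying them to a trained network requires control of the quadrature error and of $\|u-\widehat u\|$. The constants have not been evaluated, so we do not certify the individual networks of [1]. The complex Miura transformation is not treated here.
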